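\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[colorlinks=true]{hyperref}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{convention*}{Convention}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathfrak X}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Der}{Der}
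\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Singularities and their isotropy Lie $\infty$-algebras]{Singularities are determined by their stable isotropy Lie $\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a germ of complex algebraic variety, with arbitrary singularities, embedded in $\CC^M$. The vector fields tangent to $W$ have a finite dimensional isotropy Lie $\infty$-algebra at the base point. We prove that it determines the analytic type of $W$ when $M$ is large compared with the number of variables and the degree of the equations of $W$. More generally, for any singular foliation on any formal germ, the corresponding Lie $\infty$-algebra determines both the germ and the foliation up to an order that grows linearly with $M$. We also study the intrinsic Lie $\infty$-algebra $\Tor^{\OO_W}(\X_W,\CC)$ of Laurent-Gengoux and Louis. It is a complete invariant of weighted homogeneous isolated hypersurface singularities, but not of complete intersections.
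\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A space can often be reconstructed from its vector fields. For singular varieties and germs, results of this kind are due to Hauser and M\"uller \cite{HM93,HM94} and to Siebert \cite{Si}. They use the whole, infinite dimensional, Lie algebra of vector fields. Finite dimensional complete invariants are harder to find. The best known is the Tjurina algebra, which determines an isolated hypersurface singularity of given dimension by the theorem of Mather and Yau \cite{MY}. Its Lie algebra of derivations is no longer a complete invariant: it is the same for $A_6$ and $D_5$ \cite{EK}.

The theory of singular foliations offers another candidate. At a point where it vanishes, a singular foliation $\F$ has an isotropy Lie algebra $\F/\m\F$ \cite{AS}. Laurent-Gengoux, Lavau and Strobl \cite{LLS} extended it to an \emph{isotropy Lie $\infty$-algebra}, made of the generators of $\F$, their relations and all higher syzygies. Laurent-Gengoux and Louis \cite{LGL} did the same for all Lie-Rinehart algebras, in particular for vector fields on a singular variety. Their article ends by asking what the resulting structures say about the geometry of the variety; see also \cite{Lo}.

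We answer this question for the isotropy. For a germ $W$ there are two Lie-Rinehart algebras to consider.
\begin{enumerate}
\item \emph{Vector fields on $\CC^M$ tangent to $W$.} Their isotropy Lie $\infty$-algebra $\g^M(W)$ is finite dimensional. By Theorem \ref{thm:stable}, among germs of embedding dimension at most $n$, it determines $\OO_W/\m^{k+1}$ as soon as $M\geq n(k+1)+4$. Hence the family of the $\g^M(W)$ is a complete invariant of analytic germs, and one value of $M$ suffices for algebraic germs of bounded degree. The germ need not be reduced, or a complete intersection, or have an isolated singularity. The theorem applies equally to any singular foliation on $W$ vanishing at the base point, and it then recovers the foliation as well.
\item \emph{Vector fields on $W$.} Their isotropy Lie $\infty$-algebra $\g(W)$ is the one introduced in \cite[\S3.3]{LGL}. We compute it for all weighted homogeneous isolated hypersurface singularities. Theorem \ref{thm:intrinsic} states that it is a complete invariant of those.
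\end{enumerate}
Some restriction is needed in both statements. No single value of $M$ separates all plane curves, and there is a six-dimensional family of homogeneous complete intersections on which $\g(W)$ is constant.

These results should be distinguished from the classical fact that a formal germ is the Maurer-Cartan locus of its tangent Lie $\infty$-algebra. There the brackets are the Taylor coefficients of the equations. An isotropy Lie $\infty$-algebra lives in negative degrees. It does not contain the tangent space and has no non-zero Maurer-Cartan element. Moreover, $\g^M(W)$ has finitely many non-zero brackets, and isomorphisms between such algebras are not assumed to come from maps of spaces.

The idea of the proof is that the coordinates normal to $W$ contribute an exterior algebra to $\g^M(W)$. After tensoring with a second exterior algebra and taking invariants, the ring of $k$-jets of functions appears, together with a tautological Maurer-Cartan element. Twisting by this element produces an ordinary Lie algebra that contains $\fsl_r\otimes\OO_W/\m^{k+1}$, on which the foliation acts by derivations. Each step can be made compatible with an abstract isomorphism.

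Three ingredients are adapted from other contexts. The model of Section \ref{sec:model} is a Weil restriction along the origin, a device used for the deformation to the normal cone (see \cite{HKR}). Reading a ring off an adjoint isotypic component is standard for root-graded Lie algebras \cite{BM}. The model of Section \ref{sec:hyper} extends the one for Koszul functions in \cite{LLS} and \cite[\S3.2.1]{LGL}, and we write it in Voronov's Hamilton-Jacobi form \cite{Vo}.

Section \ref{sec:prelim} recalls isotropy Lie $\infty$-algebras and discusses their symmetries. Section \ref{sec:main} contains the two theorems and their proofs. Section \ref{sec:examples} gives the examples that show their limits.

\begin{convention*}
The ground field $\K$ has characteristic zero. A \emph{local algebra} is a non-zero quotient of some $\K[[z_1,\dots,z_M]]$, and $\m$ denotes its maximal ideal. For a finite dimensional vector space $V$, we write $\OO_V$ for the formal functions on $V$ and $\X_V=\Der(\OO_V)$. As in \cite{LGL}, the brackets $\ell_r$ are graded symmetric of degree $+1$. The Taylor coefficient with $r$ arguments of a morphism $\Psi$ is denoted by $\Psi_r$.
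\end{convention*}

\section{Singular foliations and isotropy Lie $\infty$-algebras}\label{sec:prelim}

\subsection{Isotropy Lie $\infty$-algebras}

\subsubsection{Definition}

\begin{definition}
A \emph{foliated germ} $(R,\A)$ is a local algebra $R$ together with an $R$-submodule $\A\subset\Der(R)$ which is closed under the bracket and satisfies $\A[R]\subset\m$. Its \emph{$k$-jet} is the pair $(R_k,\A_k)$, where $R_k=R/\m^{k+1}$ and $\A_k$ is the image of $\A$ in $\Der(R_k)$.
\end{definition}

We use the following case of Theorems 2.1 and 2.4 of \cite{LGL}.

\begin{theorem}[\cite{LGL}]\label{thm:LGL}
Every free resolution $\cdots\to\E_{-2}\to\E_{-1}\to\A$ carries a Lie $\infty$-algebroid structure over $R$, called universal, whose unary bracket is the differential and whose anchor is the augmentation. Every Lie $\infty$-algebroid over $R$ whose anchor takes values in $\A$ admits a morphism to it.
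\end{theorem}

Take the resolution to be minimal. The brackets descend to $\g=\E/\m\E$, where
\[
\g_{-i}=\Tor^R_{i-1}(\A,\K)\quad(i\geq1),\qquad \ell_1=0 .
\]
This is the \emph{isotropy Lie $\infty$-algebra} of $\A$. The bracket $\ell_2$ makes $\g_{-1}=\A/\m\A$ a Lie algebra acting on each $\g_{-i}$. A morphism between two minimal universal Lie $\infty$-algebroids of $\A$ has an invertible linear part, so $\g$ is well defined up to isomorphism. Since $\ell_1=0$, homotopy equivalent isotropy Lie $\infty$-algebras are isomorphic. Completion is flat, so an algebraic or analytic germ has the same isotropy as its completion.

The modules $\E_{-i}\simeq R\otimes\g_{-i}$ have finite rank. The Lie $\infty$-algebroid structure is therefore the same as a derivation $Q$ of degree $+1$ of $R\otimes S(\g^*)$ with $Q^2=0$ (see \cite{LLS}). Reducing modulo $\m$ gives a differential graded algebra $C(\g)=S(\g^*)$. Morphisms $\Psi\colon\g\to\g'$ correspond to morphisms of differential graded algebras $\Psi^*\colon C(\g')\to C(\g)$.

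The elements of degree $<-i$ form an ideal of $\g$. We denote the quotient by $\g_{\geq-i}$ and call it a \emph{truncation}. Morphisms descend to truncations.

\subsubsection{The stable isotropy of a foliated germ}

\begin{definition}
Let $(R,\A)$ be a foliated germ, and write $R=\K[[z_1,\dots,z_M]]/J$. Let $\F^M$ be the singular foliation of all formal vector fields that preserve $J$ and induce an element of $\A$ on $R$. We denote its isotropy Lie $\infty$-algebra by $\g^M(R,\A)$, and call the family of these algebras the \emph{stable isotropy} of $(R,\A)$.
\end{definition}

Two presentations of $R$ with the same $M$ differ by a change of coordinates, so $\g^M(R,\A)$ depends only on $(R,\A)$ and $M$. By the syzygy theorem, it is finite dimensional and lies in degrees $-1,\dots,-M$.

\begin{example}
For a germ $W$ of complex analytic space, take $R=\widehat{\OO}_W$ and let $\A$ consist of all vector fields vanishing at the base point. We then write $\g^M(W)$. If the base point is an isolated singular point, $\A$ is the completion of the module $\X_W$ of all vector fields on $W$. In that case we write $\g(W)$ for the isotropy Lie $\infty$-algebra of $\A$ itself.
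\end{example}

Let us describe the underlying space. Write $R=\OO_V/I$ with $I\subset\m^2$, and let $\F\subset\X_V$ be the foliation $\F^{\dim V}$. Let $\K^M=V\oplus U$, with coordinates $(x,u)$ and formal functions $\OO$. Then $J=I\OO+(u)$, and
\begin{equation}\label{eq:FM}
\F^M=\big(\OO\F+(u)\otimes V\big)\oplus\big(J\otimes U\big),
\qquad
\X_{V\oplus U}/\F^M=\X_V/\F\,\oplus\,R\otimes U .
\end{equation}
The group $\GL(U)$ preserves $\F^M$. Its Lie algebra $\fgl(U)$, seen as linear vector fields, is contained in $\F^M$. Since $\F^M$ vanishes at the origin, the degree $-i$ part of $\g^M(R,\A)$ is $\Tor_i^{\OO}(\X_{V\oplus U}/\F^M,\K)$. Tensoring minimal resolutions over $\OO_V$ with the Koszul complex of $u$ gives an isomorphism of $\GL(U)$-modules
\begin{equation}\label{eq:tor}
\g^M(R,\A)_{-i}=\bigoplus_{p+q=i}\Lambda^qU^*\otimes\Big(\Tor_p^{\OO_V}(\X_V/\F,\K)\,\oplus\,\Tor_p^{\OO_V}(R,\K)\otimes U\Big).
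\end{equation}
For $p=0$ the second factor is $V\oplus U$.

\subsection{Symmetries}

A reductive group $G$ \emph{acts} on $(R,\A)$ if it acts by automorphisms, algebraically on each $R_k$.

\begin{lemma}\label{lem:equiv}
Let a reductive group $G$ act on $(R,\A)$.
\begin{enumerate}
\item There is a minimal universal Lie $\infty$-algebroid of $\A$ whose brackets are $G$-equivariant. For a $G$-equivariant Lie $\infty$-algebroid whose terms are free of finite rank, the morphism of Theorem \ref{thm:LGL} can be chosen equivariant.
\item If an element of the Lie algebra of $G$ acts on $R$ by a derivation $X\in\A$, then it acts on $\g$ by $\ell_2(X,\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose an equivariant minimal resolution $R\otimes\g$. Write $\ell_2$ as the sum of an $R$-bilinear map and of the unique operation that satisfies the Leibniz identity and vanishes on $\g\times\g$. In \cite[\S2.3, \S2.4]{LGL}, this bilinear map, the brackets $\ell_3,\ell_4,\dots$, and the Taylor coefficients of the morphism are chosen one after the other. Each is an arbitrary solution of a solvable inhomogeneous linear system that depends only on the earlier choices. If those are equivariant, the system is invariant. The unknown lies in an inverse limit of finite dimensional $G$-modules, so the Reynolds operator turns a solution into an invariant one.

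(2) Lift $X$ to $\tilde X\in\E_{-1}$. The infinitesimal action and $\ell_2(\tilde X,\cdot)$ are two chain maps $\E\to\E$. Both lift $[X,\cdot]$ and satisfy the Leibniz identity with respect to $X$. Their difference is $R$-linear and lifts zero. It is thus null-homotopic, and vanishes modulo $\m$.
\end{proof}

For $a\in\g_{-1}$, let $\iota_a$ be the contraction by $a$ on $C(\g)$. The derivation $[Q,\iota_a]$ commutes with $Q$, and $C(\g)$ is finite dimensional in each degree. If $a$ acts nilpotently on each $\g_{-i}$, or if $\K=\CC$, we may exponentiate it. Hence $\exp\ell_2(a,\cdot)$ is the linear part of an automorphism of $\g$. We call such automorphisms \emph{inner}.

\begin{lemma}\label{lem:straighten}
Let $\g,\g'$ be finite dimensional, negatively graded Lie $\infty$-algebras with $\ell_1=0$. Let a reductive group $G$ act linearly on both, preserving the brackets. If $\Psi\colon\g\to\g'$ is an isomorphism and $\Psi_1$ is equivariant, then there is an equivariant isomorphism with the same linear part.
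\end{lemma}

\begin{proof}
The automorphisms of $\g$ whose linear part is the identity form a unipotent algebraic group $\mathcal U$. The map $h\mapsto(\Psi^{-1}h\Psi h^{-1},h)$ is a homomorphic section of $\mathcal U\rtimes G\to G$. By the conjugacy of Levi subgroups \cite{Mo}, there is $v\in\mathcal U$ with $\Psi^{-1}h\Psi=vhv^{-1}$ for all $h\in G$. Then $\Psi\circ v$ is equivariant.
\end{proof}

\subsection{Twisting}\label{sec:twist}

We recall some standard facts \cite{Ge,DR}. Let $B$ be a finitely generated exterior algebra with generators of degree $+1$. Let $\mathfrak h$ be a Lie $\infty$-subalgebra of $B\otimes\g$, with $\g$ negatively graded. An element $\tau\in\mathfrak h$ of degree $0$ lies in $B^{\geq1}\otimes\g$, so the sums below are finite. It is \emph{Maurer-Cartan} if $\sum_s\frac1{s!}\ell_s(\tau,\dots,\tau)=0$. In that case the brackets
\[
\ell^\tau_r(v_1,\dots,v_r)=\sum_{s\geq0}\frac1{s!}\,\ell_{r+s}(\tau,\dots,\tau,v_1,\dots,v_r)
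\]
define a Lie $\infty$-algebra $\mathfrak h^\tau$, and $\ell_2^\tau$ makes $H^{-1}(\mathfrak h^\tau)$ a Lie algebra.

Let $\Psi\colon\g\to\g'$ be a morphism whose $B$-linear extension maps $\mathfrak h$ to $\mathfrak h'$. Then $\Psi_*\tau=\sum_s\frac1{s!}\Psi_s(\tau,\dots,\tau)$ is Maurer-Cartan. Twisting the Taylor coefficients by the same formula gives a morphism $\Psi^\tau\colon\mathfrak h^\tau\to(\mathfrak h')^{\Psi_*\tau}$, which is invertible if $\Psi$ is. It induces a Lie algebra morphism on $H^{-1}$.

\section{Main results}\label{sec:main}

\subsection{Two Torelli theorems for isotropy Lie $\infty$-algebras}

\subsubsection{Stable Torelli Theorem \ref{thm:stable} and corollaries}

\begin{theorem}\label{thm:stable}
Let $n,k\geq1$ and $M\geq n(k+1)+4$. Let $(R,\A)$ and $(R',\A')$ be foliated germs of embedding dimension at most $n$. If the Lie $\infty$-algebras $\g^M(R,\A)$ and $\g^M(R',\A')$ are isomorphic, then there is an algebra isomorphism $R_k\to R'_k$ that carries $\A_k$ onto $\A'_k$.

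The conclusion holds as soon as the truncations in degrees $\geq-k-2$ are isomorphic.
\end{theorem}

\begin{corollary}\label{cor:all}
Let $\K=\CC$. Two foliated germs are isomorphic if and only if their Lie $\infty$-algebras $\g^M$ are isomorphic for infinitely many $M$. Two germs $W,W'$ of complex analytic spaces are analytically isomorphic if and only if $\g^M(W)\simeq\g^M(W')$ for infinitely many $M$.
\end{corollary}

Taking $R=\CC[[x_1,\dots,x_n]]$, we see that every formal singular foliation vanishing at the origin is determined by its stable isotropy. For algebraic germs, a single finite dimensional Lie $\infty$-algebra is enough.

\begin{corollary}\label{cor:alg}
In each of the following cases, the germs $W$ and $W'$ are analytically isomorphic if and only if $\g^M(W)\simeq\g^M(W')$.
\begin{enumerate}
\item $W,W'\subset(\CC^n,0)$ are defined by polynomials of degree at most $d$, and $M\geq M(n,d)$, for a bound that depends only on $n$ and $d$.
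\item $W,W'\subset(\CC^n,0)$ are hypersurfaces, $W$ has an isolated singularity with Tjurina number $\tau_W$, and $M\geq n(\tau_W+2)+4$.
\end{enumerate}
\end{corollary}

\subsubsection{Intrinsic Torelli Theorem \ref{thm:intrinsic}}

The second theorem involves no ambient space.

\begin{theorem}\label{thm:intrinsic}
Let $W$ and $W'$ be weighted homogeneous isolated complex hypersurface singularities of positive dimension. Then $W$ and $W'$ are isomorphic if and only if the Lie $\infty$-algebras $\g(W)$ and $\g(W')$ are isomorphic.
\end{theorem}

\subsection{An explicit model: adding normal directions to a foliation}\label{sec:model}

\subsubsection{Description of the model}

Let $(\OO_Y,\F_Y)$ be a foliated germ on a vector space $Y$. Let $U_1$ be another vector space, with coordinates $u^b$. On $Y\oplus U_1$, consider the singular foliation
\[
\mathcal S=\OO_{Y\oplus U_1}\,\F_Y+\sum_b u^b\,\X_{Y\oplus U_1}.
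\]
Choose a minimal universal Lie $\infty$-algebroid $\E$ of $\F_Y$. Write its derivation as $z^\alpha\mapsto q^\alpha(z)$ in graded coordinates $z^\alpha$. Those of degree $0$ are the linear coordinates $y^i$ on $Y$.

Let $\Lambda=\Lambda U_1^*$, with generators $\theta^b$ of degree $-1$ and monomial basis $\theta^T$. Introduce coordinates $z^\alpha_T$ of degree $|z^\alpha|+|T|$ and $w^b_T$ of degree $|T|$, with $y^i_\emptyset=y^i$ and $w^b_\emptyset=u^b$. Let $\mathcal C$ be the free graded commutative algebra over $\OO_{Y\oplus U_1}$ on the coordinates of positive degree. In $\mathcal C\otimes\Lambda$, put
\[
z^\alpha(\theta)=\sum_T z^\alpha_T\,\theta^T,\qquad w^b(\theta)=\sum_T w^b_T\,\theta^T .
\]
There is a unique derivation $Q$ of $\mathcal C$, of degree $+1$, such that the derivation $D=Q+\sum_b w^b(\theta)\,\partial/\partial\theta^b$ of $\mathcal C\otimes\Lambda$ satisfies
\begin{equation}\label{eq:D}
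D\big(z^\alpha(\theta)\big)=q^\alpha\big(z(\theta)\big),\qquad D\big(w^b(\theta)\big)=0 .
\end{equation}
Indeed, the coefficients of the $\theta^T$ in \eqref{eq:D} give the value of $Q$ on each coordinate.

\begin{proposition}\label{prop:model}
The pair $(\mathcal C,Q)$ is a minimal universal Lie $\infty$-algebroid of $\mathcal S$. It is equivariant under $\GL(U_1)$ and under any group of linear symmetries of $\E$.
\end{proposition}

\begin{proof}
The derivation $D^2$ vanishes on $\theta^b$ and on $w^b(\theta)$. By the chain rule it vanishes on $z^\alpha(\theta)$, because the derivation of $\E$ squares to zero. It therefore vanishes on the coefficients of these elements, and $Q^2=0$.

Setting $\theta=0$ in \eqref{eq:D} shows that the image of the anchor is generated by $\F_Y$ and by the vector fields $u^b\partial/\partial y^i$ and $u^b\partial/\partial u^c$. So it equals $\mathcal S$.

Now keep only the terms of \eqref{eq:D} that are linear in the coordinates of positive degree. They describe the underlying complex, with the anchor as its last map. It is the tensor product of the complex $(\E\to\X_Y)\oplus(\OO_Y\otimes U_1)$ with the Koszul complex $(\OO_{Y\oplus U_1}\otimes\Lambda,\ \sum u^b\partial/\partial\theta^b)$. This is a minimal free resolution of $\X_Y/\F_Y\oplus\OO_Y\otimes U_1=\X_{Y\oplus U_1}/\mathcal S$. Equivariance is clear from the construction.
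\end{proof}

We denote by $\s$ the isotropy Lie $\infty$-algebra of $\mathcal S$. The algebra $C(\s)$ is obtained by setting $y^i_\emptyset=u^b=0$.

\subsubsection{Jets as invariants}\label{sec:jets}

Let $P$ be a vector space with basis $\beta^1,\dots,\beta^k$, and let $B=\Lambda P$, with the $\beta^a$ in degree $+1$. From now on $U_1^*=\K^n\otimes P^*$, so that the generators of $\Lambda$ are written $\theta_{ia}$. Set
\[
A=(B\otimes\Lambda)^{\GL(P)},\qquad t_i=\sum_a\beta^a\theta_{ia}\in A\quad(i=1,\dots,n).
\]
Let $\mathfrak d$ be the Lie algebra of $B$-linear $\GL(P)$-invariant derivations of $B\otimes\Lambda$. Invariance under scalars shows that $A$ and $\mathfrak d$ lie in degree $0$, and that the elements of $\mathfrak d$ vanish at $\theta=0$.

\begin{lemma}\label{lem:jets}
We have $A=\K[t_1,\dots,t_n]/(t_1,\dots,t_n)^{k+1}$. Every derivation of $A$ with values in its maximal ideal $\m_A$ is the restriction of an element of $\mathfrak d$.
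\end{lemma}

\begin{proof}
By the skew Cauchy formula, $(\Lambda^jP\otimes\Lambda^j(\K^n\otimes P^*))^{\GL(P)}$ is the irreducible $\GL_n$-module $S^j\K^n$ for $j\leq k$. It vanishes for $j>k$. Since $t_1^j\neq0$ for $j\leq k$, the first claim follows. For $f\in A$, the derivation $f\sum_a\theta_{ja}\,\partial/\partial\theta_{ia}$ belongs to $\mathfrak d$ and restricts to $ft_j\,\partial/\partial t_i$.
\end{proof}

For a Lie $\infty$-algebra $\g$ with an action of $\GL(P)$, we write $\g^B=(B\otimes\g)^{\GL(P)}$. By construction,
\[
(\s^B)_0=Y\otimes\m_A,\qquad(\s^B)_{-1}=\big(\E_{-1}/\m\E_{-1}\otimes A\big)\oplus\mathfrak d,\qquad(\s^B)_{-2}=\E_{-2}/\m\E_{-2}\otimes A,
\]
and $\s^B$ vanishes in positive degrees. Hence every $\tau\in(\s^B)_0$ is Maurer-Cartan. Such an element is the same as a local morphism $p\colon\OO_Y\to A$. Write $\F_Y\otimes_pA$ for the extension of scalars along $p$. For $Z=\sum X_a\otimes f_a$ in this module, let $\rho(Z)\colon\OO_Y\to A$ be the map $h\mapsto\sum f_a\,p(X_a[h])$.

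\begin{proposition}\label{prop:L}
The Lie algebra $L=H^{-1}\big((\s^B)^\tau\big)$ is
\[
L=\big\{(Z,\delta)\in(\F_Y\otimes_pA)\oplus\mathfrak d\ \big|\ \rho(Z)=\delta\circ p\big\}.
\]
For $Z=\sum X_a\otimes f_a$ and $Z'=\sum X'_b\otimes f'_b$, the bracket of $(Z,\delta)$ and $(Z',\delta')$ is
\begin{equation}\label{eq:bracket}
\Big(\sum[X_a,X'_b]\otimes f_af'_b+\sum X'_b\otimes\delta(f'_b)-\sum X_a\otimes\delta'(f_a),\ \ [\delta,\delta']\Big).
\end{equation}
\end{proposition}

\begin{proof}
We read the brackets off the Maurer-Cartan equation of $\Omega\otimes\s^B$, for an arbitrary non-negatively graded commutative differential algebra $(\Omega,\dd)$. Its solutions are the equivariant morphisms of differential algebras $C(\s)\to\Omega\otimes B$.

An equivariant morphism of graded algebras is given by the images $z^\alpha\in\Omega\otimes A$ of the $z^\alpha(\theta)$ and by the image $\delta\in\Omega^1\otimes\mathfrak d$ of $\sum w^b(\theta)\partial/\partial\theta^b$. It commutes with the differentials if and only if its $\Lambda$-linear extension intertwines $D$ and $\dd+\delta$. By \eqref{eq:D}, this means
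\begin{equation}\label{eq:MC}
\dd\delta+\tfrac12[\delta,\delta]=0,\qquad\dd z^\alpha+\delta(z^\alpha)=q^\alpha(z).
\end{equation}

Let $X_a$ be the generators of $\F_Y$ given by a basis of $\E_{-1}$. Let $\xi^a$ and $\eta^\mu$ be the coordinates of degrees $1$ and $2$. The derivation of $\E$ has the form
\[
y^i\mapsto\sum\xi^aX_a[y^i],\qquad\xi^c\mapsto-\tfrac12\sum c^c_{ab}\,\xi^a\xi^b+\sum r^c_\mu\,\eta^\mu ,
\]
where $[X_a,X_b]=\sum c^c_{ab}X_c$ and $(r^c_\mu)$ is a presentation matrix of $\F_Y$. Twisting by $\tau$ amounts to substituting $y^i=p(y^i)+\bar y^i$ in \eqref{eq:MC}. We get
\begin{align*}
\dd\bar y^i+\delta(p(y^i))-\sum\xi^a\,p(X_a[y^i])+\cdots&=0,\\
\dd\xi^c-\sum p(r^c_\mu)\,\eta^\mu+\delta(\xi^c)+\tfrac12\sum p(c^c_{ab})\,\xi^a\xi^b+\cdots&=0,
\end{align*}
where the dots are non-linear terms involving $\bar y$.

The linear terms give $\ell_1^\tau$. The cokernel of the matrix $p(r^c_\mu)$ is $\F_Y\otimes_pA$, and the description of $L$ follows. The terms quadratic in $(\xi,\delta)$ give \eqref{eq:bracket} when $Z$ and $Z'$ are written in the chosen generators. Finally, \eqref{eq:bracket} is the usual bracket of an inverse image Lie algebroid \cite{HiM}. By the Leibniz identity and the conditions $\rho(Z)=\delta\circ p$ and $\rho(Z')=\delta'\circ p$, it does not depend on how $Z$ and $Z'$ are written.
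\end{proof}

\subsection{Stable Torelli: proof of Theorem \ref{thm:stable}}

Let $\g$ and $\g'$ be the truncations in degrees $\geq-k-2$ of $\g^M(R,\A)$ and $\g^M(R',\A')$, and let $\Psi\colon\g\to\g'$ be an isomorphism. We use the notation of \eqref{eq:FM}, with primes for the second germ. The dimensions $N$ and $N'$ of $U$ and $U'$ are at least $M-n\geq nk+4$. By Lemma \ref{lem:equiv}, we may assume the brackets to be equivariant under $\GL(U)$ and $\GL(U')$.

\subsubsection{Making the isomorphism equivariant}

\begin{lemma}\label{lem:GL}
We have $N=N'$. If $V\neq0$ and $U'$ is identified with $U$, then there is a $\GL(U)$-equivariant isomorphism $\g\to\g'$.
\end{lemma}

\begin{proof}
Consider the map that sends an element of $\g_{-1}=\F^M/\m\F^M$ to its linear part at the origin. Its kernel is nilpotent. Indeed, iterated brackets of vector fields of order $\geq2$ have arbitrarily high order, and elements of $\F^M$ of high order lie in $\m\F^M$ by the Artin-Rees lemma.

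Since $I\subset\m^2$, all linear parts preserve $V$, by \eqref{eq:FM}. We obtain a morphism $\g_{-1}\to\fgl(V)\times\fgl(U)$ with solvable kernel, which is the identity on $\fgl(U)$. The quotient of $\g_{-1}$ by its radical is therefore the product of $\fsl(U)$ and a semisimple Lie algebra of dimension at most $n^2$. The same holds for $\g'_{-1}$. Comparing the largest simple factors gives $N=N'$. We identify $U'$ with $U$.

Choose a Levi subalgebra of $\g'_{-1}$ containing $\fsl(U)$. By the Levi-Malcev theorem \cite[\S6.8]{Bo}, some $\exp(\mathrm{ad}\,a)$ carries $\Psi_1(\fsl(U))$ into it, with $a$ in the nilpotent radical. Such an $a$ acts nilpotently in every finite dimensional representation, so it defines an inner automorphism of $\g'$. We compose $\Psi$ with this automorphism. For dimension reasons, we then have $\Psi_1(\fsl(U))=\fsl(U)$. After composing with an element of $\GL(U)$, the automorphism of $\fsl(U)$ induced by $\Psi_1$ is the identity or $X\mapsto-X^{\mathsf T}$. Since $\Psi_1$ preserves $\ell_2$, Lemma \ref{lem:equiv}(2) shows that it intertwines the actions of $\SL(U)$ up to this automorphism.

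Give weight $1$ to $U^*$ and weight $-1$ to $U$. By \eqref{eq:tor}, the weights of $\g_{-i}$ and $\g'_{-i}$ lie in $\{-1,\dots,i\}$. The center of $\SL(U)$ detects weights modulo $N$. If the automorphism were $X\mapsto-X^{\mathsf T}$, then $\Psi_1$ would map $\Lambda^2U^*\otimes V\subset\g_{-2}$ to elements of $\g'_{-2}$ of weight $-2$ modulo $N$. This is impossible because $N\geq5$. Hence $\Psi_1$ is $\SL(U)$-equivariant.

The integers $-1,\dots,k+2$ are distinct modulo $N$, so $\Psi_1$ preserves weights. It is thus $\GL(U)$-equivariant, and Lemma \ref{lem:straighten} concludes the proof.
\end{proof}

In particular $\dim V=\dim V'$. If this dimension is zero, then $R=R'=\K$ and there is nothing to prove. Otherwise we may replace $n$ by $\dim V$ and assume that $\Psi$ is $\GL(U)$-equivariant. By \eqref{eq:tor}, the weight one part of $\g_{-1}$ is $U^*\otimes V$. By Schur's lemma,
\begin{equation}\label{eq:psi}
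\Psi_1|_{U^*\otimes V}=\mathrm{id}\otimes\psi\quad\text{for a linear isomorphism }\psi\colon V\to V' .
\end{equation}

\subsubsection{Comparison with the model}

Write $U=U_1\oplus U_2$, with $U_1^*=\K^n\otimes P^*$ as in Section \ref{sec:jets}. Then $\dim U_2\geq4$. Let $G=\GL(P)\times\SL(U_2)\subset\GL(U)$.

Apply Section \ref{sec:model} to $Y=V\oplus U_2$ and $\F_Y=\F^{\dim Y}$, with an $\SL(U_2)$-equivariant choice of $\E$. By \eqref{eq:FM} we have $\mathcal S\subset\F^M$. Proposition \ref{prop:model} and Lemma \ref{lem:equiv} give a $G$-equivariant morphism
\[
j\colon\s\longrightarrow\g^M(R,\A),
\]
whose linear part is the map induced on $\Tor$ by this inclusion. As $B$ lies in degrees $0,\dots,k$, the projection $\g^M(R,\A)^B\to\g^B$ is bijective in degrees $\geq-2$. These two algebras thus have the same Maurer-Cartan elements and the same twisted $H^{-1}$, and we identify those.

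For an $\SL(U_2)$-module $L$, let $L_{\mathrm{ad}}$ be its isotypic component of adjoint type and $L_{\mathrm{inv}}$ its space of invariants.

\begin{lemma}\label{lem:compare}
The map $j_*$ is a bijection from $(\s^B)_0$ to $(\g^B)_0$. For every $\SL(U_2)$-invariant $\tau\in(\s^B)_0$, the Lie algebra morphism
\[
H^{-1}\big((\s^B)^\tau\big)\longrightarrow H^{-1}\big((\g^B)^{j_*\tau}\big)
\]
is surjective, and it is bijective on the components of adjoint type.
\end{lemma}

\begin{proof}
The projection $\X_{Y\oplus U_1}/\mathcal S\to\X_{Y\oplus U_1}/\F^M$ is the obvious map
\[
\X_Y/\F_Y\oplus\OO_Y\otimes U_1\longrightarrow\X_Y/\F_Y\oplus R\otimes U_1 .
\]
As in \eqref{eq:tor}, it follows that $j_1$ is injective, and that its cokernel is the sum of the spaces
\[
\Lambda^qU_1^*\otimes\Tor_p^{\OO_Y}(R,\K)\otimes U_1\qquad(p\geq1,\ q\geq0),
\]
placed in degree $-p-q$. Invariance under the scalars of $\GL(P)$ forces such a space to be paired with $\Lambda^{q-1}P\subset B$. It then sits in degree $-p-1$.

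So $j_1\colon\s^B\to\g^M(R,\A)^B$ is injective, and bijective in degrees $\geq-1$. In degree $-2$, its cokernel is a sum of copies of the $\SL(U_2)$-module $\Tor_1^{\OO_Y}(R,\K)=I/\m I\oplus U_2^*$. This module has no component of adjoint type.

The maps $j_*$ and $j_1^\tau$ differ from $j_1$ by terms that raise the degree in $B$. Hence $j_*$ is bijective. Likewise $j_1^\tau$ is injective, and its cokernel $\mathfrak c$ is isomorphic to that of $j_1$ as a graded $\SL(U_2)$-module. The claim follows from the exact sequence
\[
H^{-2}(\mathfrak c)\to H^{-1}\big((\s^B)^\tau\big)\to H^{-1}\big((\g^B)^{j_*\tau}\big)\to H^{-1}(\mathfrak c)=0 .\qedhere
\]
\end{proof}

\subsubsection{Recovering the $k$-jet}

The $\SL(U_2)$-invariant elements of $(\s^B)_0$ form the space $V\otimes\m_A$. They correspond to the morphisms $p\colon\OO_Y\to A$ that vanish on $U_2^*$. We call such an element \emph{non-degenerate} if its image in $V\otimes\m_A/\m_A^2$ has rank $n$. In that case $p$ identifies $\OO_V/\m^{k+1}$ with $A$, and $R\otimes_pA$ with $R_k$.

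\begin{lemma}\label{lem:recover}
Let $\tau$ be non-degenerate, and let $L=H^{-1}\big((\g^B)^{j_*\tau}\big)$. Then $L_{\mathrm{ad}}$ is a Lie subalgebra of $L$, equivariantly isomorphic to $\fsl(U_2)\otimes R_k$. The operators by which $L_{\mathrm{inv}}$ acts on it are exactly the $\mathrm{id}\otimes X$ with $X\in\A_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:compare}, we may replace $L$ by the Lie algebra of Proposition \ref{prop:L}. Apply \eqref{eq:FM} to $V\oplus U_2$, and divide $\F_Y$ by its product with the ideal generated by $U_2^*$. We get an isomorphism of equivariant $\OO_V$-modules
\[
\F_Y\otimes_{\OO_Y}\OO_V=\F\ \oplus\ \big(U_2^*\otimes\X_V/\F\big)\ \oplus\ \big(U_2\otimes I\big)\ \oplus\ \big(\fgl(U_2)\otimes R\big).
\]
The last summand has coefficients in $R$ for the following reason. If $f\in I$ and $u,u'$ are coordinates on $U_2$, then $fu\,\partial/\partial u'$ is $u$ times the element $f\,\partial/\partial u'$ of $\F_Y$.

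It follows that $(\F_Y\otimes_pA)_{\mathrm{ad}}=\fsl(U_2)\otimes R_k$. The map $\rho$ vanishes on this space because $p(U_2^*)=0$, and $\SL(U_2)$ acts trivially on $\mathfrak d$. Hence $L_{\mathrm{ad}}=\fsl(U_2)\otimes R_k$. By \eqref{eq:bracket}, its bracket is $[v\otimes f,v'\otimes f']=[v,v']\otimes ff'$.

Let $e\in\fgl(U_2)$ be the Euler vector field. The elements of $L_{\mathrm{inv}}$ are the pairs $(X\otimes1+e\otimes h,\ \delta)$, where $X\in\F$, $h\in A$, and $\delta\in\mathfrak d$ restricts on $A\simeq\OO_V/\m^{k+1}$ to the derivation induced by $X$. By Lemma \ref{lem:jets}, every $X\in\F$ occurs. The vector fields $X$ and $e$ commute with $\fsl(U_2)$. By \eqref{eq:bracket}, such a pair therefore sends $v\otimes f$ to $v\otimes\delta(f)=v\otimes X[f]$. Since $\F$ maps onto $\A$, the operators obtained are the announced ones.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:stable})]
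Construct $\s'$ and $j'$ for the second germ, with the same $U_1$, $U_2$ and $B$. Let $\tau=\sum_i\partial/\partial x_i\otimes t_i\in V\otimes\m_A$. By Lemma \ref{lem:compare}, there is a unique $\tau'$ such that
\[
\Psi_*j_*\tau=j'_*\tau' .
\]
It is $\SL(U_2)$-invariant, because all three maps are equivariant. The part of this equation of degree one in $B$ involves only $\Psi_1$, $j_1$ and $j_1'$. By \eqref{eq:psi}, it gives $\tau'\equiv\sum_i\psi(\partial/\partial x_i)\otimes t_i$ modulo $\m_A^2$. Thus $\tau$ and $\tau'$ are both non-degenerate.

Twisting $\Psi$ gives an $\SL(U_2)$-equivariant Lie algebra isomorphism
\[
H^{-1}\big((\g^B)^{j_*\tau}\big)\longrightarrow H^{-1}\big((\g'^B)^{j'_*\tau'}\big).
\]
By Lemma \ref{lem:recover} and Schur's lemma, its restriction to the components of adjoint type is $\mathrm{id}\otimes\phi$, for a linear bijection $\phi\colon R_k\to R'_k$. It preserves brackets, so $\phi$ is multiplicative. The isomorphism also maps invariants onto invariants. By Lemma \ref{lem:recover} again, $\phi\,\A_k\,\phi^{-1}=\A'_k$.
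\end{proof}

\subsubsection{Proof of Corollaries \ref{cor:all} and \ref{cor:alg}}

Isomorphic germs have isomorphic $\g^M$, so only the converse statements need a proof.

\begin{proof}[Proof (of Corollary \ref{cor:all})]
By Theorem \ref{thm:stable}, for every $k$ the set $\mathrm{Iso}_k$ of isomorphisms between the $k$-jets is non-empty. It is a torsor under the linear algebraic group $\mathrm{Aut}(R_k,\A_k)$. The images in $\mathrm{Iso}_k$ of the sets $\mathrm{Iso}_l$, $l\geq k$, are nested orbits of a decreasing sequence of closed subgroups. They therefore stabilize, and the inverse limit of the $\mathrm{Iso}_k$ is non-empty.

An element of this limit is an isomorphism $R\to R'$ that identifies $\A_k$ with $\A'_k$ for all $k$. Embed $\Der(R)$ in $R^n$ by evaluation on generators of $\m$. Krull's intersection theorem then shows that the isomorphism identifies $\A$ with $\A'$. Finally, analytic germs with isomorphic completions are isomorphic \cite{Ar68}.
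\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor:alg})]
Let $I,I'\subset\CC[[x_1,\dots,x_n]]$ be the two ideals, and let $M\geq n(k+1)+4$. The isomorphism given by Theorem \ref{thm:stable} lifts to an automorphism $\phi$ of $\CC[[x]]$ with $\phi(I')+\m^{k+1}=I+\m^{k+1}$.

(1) Choose $\binom{n+d}{n}$ generators $f_i$ of $I$ and as many generators $f'_j$ of $I'$, all of degree at most $d$. Consider the polynomial system
\[
f'_j(Z)=\sum_ia_{ji}f_i(x),\qquad f_i(x)=\sum_jb_{ij}f'_j(Z)
\]
in the unknowns $Z,a,b$. It has a solution modulo $\m^{k+1}$ with $Z=\phi(x)$. By \cite[Theorem 6.1]{Ar69}, there is an integer $k$, depending only on $n$ and on the size and degrees of the system, such that every solution modulo $\m^{k+1}$ agrees modulo $\m^2$ with an exact solution in algebraic power series. For this $k$, the exact solution $Z$ is a convergent change of coordinates identifying $W$ and $W'$. Take $M(n,d)=n(k+1)+4$.

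(2) Take $k=\tau_W+1$, and let $f,f'$ be the equations. Then $f$ is congruent modulo $\m^{k+1}$ to a unit times $\phi(f')$. An isolated hypersurface singularity is contact $(\tau_W+1)$-determined \cite[Corollary I.2.24]{GLS}, so $W\simeq W'$.
\end{proof}

\subsection{Intrinsic Torelli: proof of Theorem \ref{thm:intrinsic}}\label{sec:hyper}

Here $\K=\CC$ and $W=\{\varphi=0\}\subset\CC^n$. By \cite{Sa}, we may assume that $\varphi$ has weight $1$ for rational weights $0<w_i\leq\frac12$ of the coordinates. We write $\varphi_i$ and $\varphi_{ij}$ for its partial derivatives.

The entry $\varphi_{ij}(0)$ vanishes unless $w_i=w_j=\frac12$. On the subspace of weight $\frac12$, the Hessian is non-degenerate. Indeed, the $\varphi_i$ with $w_i<\frac12$ vanish on this subspace for weight reasons, and the critical point is isolated.

\subsubsection{The universal Lie $\infty$-algebroid of $W$}

Take variables $s$, $\vartheta_1,\dots,\vartheta_n$ and $y$, of degrees $0$, $-1$ and $-2$ respectively. For $T\subset\{1,\dots,n\}$ and $m\geq0$, put
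\[
\Delta_T=1-\sum_{i\in T}(1-w_i),\qquad f_{T,m}=s^{\Delta_T}\vartheta^Ty^m .
\]
Let $F_{T,m}$ be a coordinate of degree $|T|+2m-1$, so that $F=\sum F_{T,m}f_{T,m}$ has degree $-1$. Write $\partial_i=\partial/\partial\vartheta_i$, and denote derivatives in $s$ and $y$ by subscripts. Define a derivation $Q$ of the algebra generated by the $F_{T,m}$ by
\begin{equation}\label{eq:HJ}
QF=\varphi(\partial_1F,\dots,\partial_nF)+F_sF_y .
\end{equation}
This makes sense. If $s,\vartheta_i,y$ are given the weights $1,\,1-w_i,\,0$, then the $f_{T,m}$ are the monomials of weight $1$, and the right-hand side has weight $1$.

We write $c_m=F_{\emptyset,m}$ and $x^i_m=F_{\{i\},m}$, with generating series $c(y)$ and $x^i(y)$. Setting $\vartheta=0$ in \eqref{eq:HJ} gives
\begin{equation}\label{eq:Qc}
Q\,c(y)=\varphi(x(y))+c(y)\,c_y(y).
\end{equation}

\begin{proposition}\label{prop:hyper}
We have $Q^2=0$. The quotient by the ideal $(c_0,\varphi(x_0))$, where the $x_0^i$ are the coordinates of $\CC^n$, is a universal Lie $\infty$-algebroid of $\X_W$. It is minimal at the origin.
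\end{proposition}

\begin{proof}
Let $H=H'+H''$ be the right-hand side of \eqref{eq:HJ}, with $H''=F_sF_y$. Below, derivatives of $\varphi$ are evaluated at $(\partial_iF)$. The derivation $Q$ anticommutes with the $\partial_i$, and $F_s,F_y$ are odd. Hence
\[
Q^2F=-\sum\varphi_i\,\partial_iH+H_sF_y-F_sH_y .
\]
This vanishes because of the three identities
\begin{gather*}
\sum\varphi_i\,\partial_iH'=\sum\varphi_i\varphi_j\,\partial_i\partial_jF=0,\qquad
H''_sF_y-F_sH''_y=F_sF_{sy}F_y-F_sF_{sy}F_y=0,\\
\sum\varphi_i\,\partial_iH''=\sum\varphi_i\big((\partial_iF_s)F_y-F_s\,\partial_iF_y\big)=H'_sF_y-F_sH'_y .
\end{gather*}

By \eqref{eq:Qc}, the ideal is generated by $c_0$ and $Qc_0$, so it is stable under $Q$. The quotient is freely generated over $\OO_W$ by coordinates of positive degree. It is thus a Lie $\infty$-algebroid over $\OO_W$.

Its unary bracket and its anchor are found by linearizing \eqref{eq:HJ} at $F=\sum x^i_0s^{w_i}\vartheta_i$. Setting $s=1$, we obtain up to signs the complex $\OO_W[\vartheta,y]$ with differential
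\[
\sum\varphi_i(x)\,\partial_i+\Big(\sum w_ix^i\vartheta_i\Big)\frac{\partial}{\partial y},
\]
deprived of its last term $\OO_W\cdot1$. The $\varphi_i$ form a regular sequence, and $\varphi=\sum w_ix^i\varphi_i$. By \cite[Theorem 4]{Ta}, the full complex is a free resolution of $\OO_W/(\varphi_1,\dots,\varphi_n)$. Its terms of degree $\leq-2$ therefore resolve the kernel of $(\varphi_i)\colon\OO_W^n\to\OO_W$, which is $\X_W$. The differential vanishes at the origin.
\end{proof}

So $\g(W)$ has a basis made of the $f_{T,m}$ with $|T|+2m\geq2$, placed in degree $1-|T|-2m$. Its brackets are given by \eqref{eq:HJ} with $c_0=x^i_0=0$. In particular,
\begin{equation}\label{eq:witt}
\ell_2(sy^r,f_{T,m})=\pm(m-r\Delta_T)\,f_{T,m+r-1}.
\end{equation}
For $r=1$ this is, up to a global sign, the operator $y\,\partial/\partial y-s\,\partial/\partial s$. It generates a scaling symmetry of \eqref{eq:HJ}. Let $e=\pm sy$ be the element acting by this operator. On $f_{T,m}\in\g(W)_{-i}$, its eigenvalue is
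\begin{equation}\label{eq:eigen}
m-\Delta_T=\frac{i-1}2+\sigma_T,\qquad\text{where }\sigma_T=\sum_{j\in T}\Big(\frac12-w_j\Big)\in\Big[0,\frac n2\Big].
\end{equation}

\subsubsection{Recovering the equation}

Let $\Psi\colon\g\to\g'$ be an isomorphism, where $\g=\g(W)$ and $\g'=\g(W')$.

\begin{lemma}\label{lem:euler}
After composing $\Psi$ with inner automorphisms, we have $\Psi_1(e)=e'$.
\end{lemma}

\begin{proof}
Write $\Psi_1(e)=\lambda e'+o+\nu$. Here $o$ is a combination of the $\vartheta_i\vartheta_j$ with $w'_i=w'_j=\frac12$, and $\nu$ is a sum of eigenvectors of $e'$ with positive eigenvalues. By \eqref{eq:eigen}, $\Psi_1(e)$ acts semisimply on $\g'_{-i}$, with eigenvalues in $\frac{i-1}2+[0,\frac n2]$. Passing to the associated graded space for the filtration by the eigenvalues of $e'$, we see that the same holds for $\lambda e'+o$.

By \eqref{eq:witt}, $\lambda e'+o$ acts on $sy^m\in\g'_{1-2m}$ by $\lambda(m-1)$. Letting $m\to\infty$ gives $\lambda=1$. Next consider the span of the $s^{1/2}\vartheta_jy\in\g'_{-2}$ with $w'_j=\frac12$. On this space $e'$ acts by $\frac12$. By \eqref{eq:HJ}, $o$ acts by the product of its skew-symmetric matrix with the Hessian of $\varphi'$, up to sign. This operator is traceless and semisimple, with non-negative eigenvalues. It is therefore zero, and $o=0$.

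Finally, $\mathrm{ad}\,e'$ is invertible on the sum of its positive eigenspaces in $\g'_{-1}$. Inner automorphisms thus remove the components of $\nu$ one at a time, in increasing order of eigenvalue.
\end{proof}

\begin{lemma}\label{lem:K}
If $\Psi_1(e)=e'$, then for all $r\geq1$ the coefficient $\kappa_r$ of $sy^r$ in $\Psi_1(sy^r)$ is non-zero.
\end{lemma}

\begin{proof}
Let $\mathfrak e\subset\g$ be the sum, over odd $i$, of the eigenspaces of $e$ in $\g_{-i}$ for the eigenvalue $\frac{i-1}2$. It is a Lie algebra for $\ell_2$, spanned by the $f_{T,m}$ with $|T|$ even and $\sigma_T=0$. Define $\mathfrak e'$ in the same way. Then $\Psi_1(\mathfrak e)=\mathfrak e'$.

By \eqref{eq:Qc}, the monomials with $T\neq\emptyset$ span an ideal $\mathfrak k$ of $\mathfrak e'$, of infinite codimension. If $\kappa_r=0$, the ideal $\Psi_1^{-1}(\mathfrak k)$ of $\mathfrak e$ contains $sy^r$. By \eqref{eq:witt}, it then contains all but finitely many of the monomials of $\mathfrak e$. This is a contradiction.
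\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:intrinsic})]
Assume $\Psi_1(e)=e'$. Choose $r$ such that all the $rw_i$ and $rw'_j$ are integers. We truncate in degrees $\geq-2r$ and apply Lemma \ref{lem:straighten} to the actions of $\CC^*$ generated by $re$ and $re'$. We may then assume that $\Psi$ is equivariant, with the same linear part.

By \eqref{eq:eigen}, $\Psi^*$ now preserves the grading $\mu$ defined by $\mu(F_{T,m})=\frac12-\sigma_T$. Note that $\mu(c_m)=\frac12$ and $\mu(x^j_m)=w_j$.

Let $\mathcal K=\CC[a_1,\dots,a_n]\otimes\Lambda(\gamma)$, with $\dd\gamma=\varphi(a)$. Give $a_j$ degree $2rw_j$ and $\mu(a_j)=w_j$. Give $\gamma$ degree $2r-1$ and $\mu(\gamma)=\frac12$. Consider
\[
F^\flat=\gamma\,sy^r+\sum_ja_j\,\vartheta_j\,(sy^r)^{w_j}.
\]
We have $yF^\flat_y=rsF^\flat_s$, and $F^\flat_s$ is odd, so $F^\flat_sF^\flat_y=0$. We also have $\varphi(\partial F^\flat)=\varphi(a)\,sy^r=\dd F^\flat$. Therefore $F\mapsto F^\flat$ defines a morphism of differential algebras $\pi\colon C(\g)\to\mathcal K$ that preserves both gradings.

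Let us compute $\pi\Psi^*$ on the coordinates $x'^j_m$ and $c'_m$ of the truncation of $\g'$.
\begin{enumerate}
\item The image of $x'^j_m$ is even. It is thus a polynomial in $a$ of weight $w'_j$, and so has degree $2rw'_j$. It vanishes unless $m=rw'_j$, in which case we call it $\psi^j(a)$.
\item The image of $c'_m$ is odd and has $\mu=\frac12$, so it is a constant multiple of $\gamma$. It vanishes unless $m=r$, in which case it equals $\kappa_r\gamma$.
\end{enumerate}
Applying $\pi\Psi^*$ to the coefficient of $y^r$ in \eqref{eq:Qc} for $W'$, we find
\[
\kappa_r\,\varphi(a)=\varphi'(\psi(a)).
\]
By Lemma \ref{lem:K}, we may rescale $\psi$ so that $\varphi=\varphi'\circ\psi$. By symmetry, $\varphi'=\varphi\circ\psi'$ for a weighted homogeneous polynomial map $\psi'$.

The map $\chi=\psi'\circ\psi$ satisfies $\varphi\circ\chi=\varphi$. By the chain rule, every zero of $\chi$ is a critical point of $\varphi$, so $\chi^{-1}(0)=\{0\}$. Hence $\chi$ is dominant, and $\chi^*$ is an injective endomorphism of $\CC[a]$ that preserves weights. The weight spaces are finite dimensional, so $\chi$ is invertible. The same holds for $\psi\circ\psi'$. Thus $\psi$ is an isomorphism carrying $W$ onto $W'$. The converse implication is clear.
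\end{proof}

\section{Examples of isotropy Lie $\infty$-algebras}\label{sec:examples}

\subsection{The ambient dimension cannot be bounded}

\subsubsection{Fat points on a line}

Let $R=\K[[x]]/(x^d)$ and $\A=0$. Then $\F^M$ consists of the vector fields with coefficients in the ideal $(x^d,u_1,\dots,u_{M-1})$. A minimal universal Lie $\infty$-algebroid of it is written down in \cite[\S3.2.3]{LGL}. At the origin, the generator $x^d$ contributes only to the bracket with $d+1$ arguments. This bracket takes values in degrees $\leq-d$, so $\g^M(R,0)$ is the same for all $d>M$.

For $k\geq2$, the values $d=k$ and $d=k+1$ give different $k$-jets. Hence, for $n=1$, the bound $M\geq k+5$ in Theorem \ref{thm:stable} cannot be replaced by $M\geq k-1$.

\subsubsection{Lines in the plane}

The same phenomenon occurs for reduced curves with all their vector fields. The next statement also shows that no fixed truncation suffices, whatever the ambient dimension.

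\begin{proposition}\label{prop:lines}
For every $i\geq1$ there is an integer $d$ with the following property. For every $M\geq2$, there are infinitely many pairwise non-isomorphic unions $W$ of $d$ lines in $(\CC^2,0)$ whose truncations $\g^M(W)_{\geq-i}$ are isomorphic.
\end{proposition}

\begin{proof}
For a singular reduced plane curve, the ideal $I$ is principal. The foliation $\F$ is reflexive, hence free of rank two. By \eqref{eq:tor}, the $\GL(U)$-module $\g^M(W)_{\geq-i}$ is a sum of spaces $\Lambda^qU^*$ and $\Lambda^qU^*\otimes U$ with $q\leq i$, and the multiplicities do not depend on $W$ or $M$. Brackets with more than $i+1$ arguments vanish on it. By the first fundamental theorem for $\GL(U)$, equivariant brackets on this module lie in a vector space defined over $\mathbb Q$, whose dimension is bounded by an integer $D$ depending only on $i$.

Take $d>D+3$, and let $W$ be given by $xy(x-y)\prod_{j=1}^{d-3}(y-\lambda_jx)=0$, with the $\lambda_j$ algebraically independent over $\mathbb Q$. Choose equivariant brackets. Their coordinates on the truncation generate a field $K_0$ of transcendence degree at most $D$. Some $\lambda_j$ is therefore transcendental over $K_0$, and its orbit under $\mathrm{Aut}(\CC/K_0)$ is infinite.

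Apply $\varsigma\in\mathrm{Aut}(\CC/K_0)$ to all coefficients of the universal Lie $\infty$-algebroid. The result is a universal Lie $\infty$-algebroid for the conjugate curve $W^\varsigma$, with the same truncated isotropy. Isomorphic germs have projectively equivalent configurations of lines, and each projective class contains only finitely many tuples $(\lambda_j)$. The curves $W^\varsigma$ thus fall into infinitely many isomorphism classes.
\end{proof}

Taking $i=M$ shows that no single $\g^M$ separates all plane curves.

\subsection{The intrinsic isotropy of intersections of quadrics}

\subsubsection{One quadric}

For $\varphi=\sum x_i^2$, the right-hand side of \eqref{eq:HJ} is quadratic, so $\ell_2$ is the only non-zero bracket of $\g(W)$. It is the contact bracket on functions of $(y,\vartheta)$. Thus $\g(W)$ is the non-negative part of the contact Lie superalgebra $K(1|n)$ of \cite{Kac}, for its principal grading. A relation between derivations of quadratic cones and superconformal algebras also appears in \cite{HRSW}.

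\subsubsection{Three quadrics}

Theorem \ref{thm:intrinsic} does not extend to complete intersections.

\begin{proposition}\label{prop:octad}
Let $W\subset\CC^4$ be defined by three quadrics that meet in eight distinct points of $\mathbb P^3$. The isomorphism class of $\g(W)$ does not depend on the quadrics, although these germs have six moduli.
\end{proposition}

\begin{proof}
Let $R$ be the graded ring of $W$, and let $e$ be the Euler vector field. Every derivation of the total ring of fractions is a multiple of $e$, and $e[R]=\m$. Hence $\X_W=(R:\m)\,e$. Since $R$ is Gorenstein of dimension one, $(R:\m)/R\simeq\mathrm{Ext}^1_R(\CC,R)$ has dimension one.

The Hilbert function of $R$ is $1,4,7,8,8,\dots$, and that of its normalization is constantly $8$. Any element of degree $2$ of the normalization that is not in $R$ therefore spans $(R:\m)/R$. We obtain an exact sequence of graded modules
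\[
0\longrightarrow R\,e\longrightarrow\X_W\longrightarrow\CC(-2)\longrightarrow0 .
\]
By \cite{Ta}, $\Tor^R_j(\CC,\CC)$ has weight $j$, and its dimension is the coefficient of $t^j$ in $(1+t)^4/(1-t^2)^3$. So $\g(W)=\CC e\oplus\mathfrak n$, where $\mathfrak n_{-i}$ has weight $i+1$ and a dimension independent of $W$.

By Lemma \ref{lem:equiv}, we may assume that the brackets preserve weights and that $\ell_2(e,\cdot)$ is multiplication by the weight. Let $v_1,\dots,v_r\in\mathfrak n$ have total degree $-i$, and hence total weight $i+r$.
\begin{enumerate}
\item The element $\ell_r(v_1,\dots,v_r)$ has degree $1-i$. The weights in this degree are at most $i$, so it vanishes.
\item The element $\ell_{r+1}(e,v_1,\dots,v_r)$ has degree $-i$. The weights in this degree are at most $i+1$, so it vanishes for $r\geq2$.
\end{enumerate}
Brackets containing $e$ twice vanish by symmetry. The only non-zero bracket is therefore $\ell_2(e,\cdot)$, and it does not depend on $W$.

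Two such cones are isomorphic only if their nets of quadrics are projectively equivalent. There are $21-15=6$ moduli of such nets.
\end{proof}

For hypersurfaces that are not weighted homogeneous, we have no Torelli theorem for $\g(W)$. Adding squares to the equation is the natural intrinsic substitute for adding ambient coordinates, which suggests the following.

\medskip
\noindent\textbf{Question.} \emph{Let $\varphi$ have an isolated critical point. For large $N$, does the intrinsic isotropy Lie $\infty$-algebra of $\{\varphi+u_1^2+\dots+u_N^2=0\}$ determine the germ $\{\varphi=0\}$?}

\end{document}
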